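\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\def\kkk{\null\hfill $\Box$\smallskip}
\def\KK{{\bf K}}
\def\LL{{\bf L}}
\def\EE{{\bf E}}
\def\PP{{\mathbb P}}
\def\bd{{\rm bd}\,}
\def\inte{{\rm int}\,}
\def\cl{{\rm cl}\,}
\def\pos{{\rm pos}}
\newcommand{\proof}{{\noindent\bf Proof:{\ \ }}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\title{On the X-ray number of three-dimensional convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the X-ray Conjecture of Bezdek and Zamfirescu in dimension three: every convex body of $\EE^3$ can be X-rayed along six lines. The bound is sharp. Moreover, four of the lines can be chosen in almost any prescribed plane.
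\end{abstract}

\section{Introduction}

The X-ray problem goes back to a definition given by P. Soltan in 1972 (see \cite{ms}). Let $\KK$ be a convex body, that is, a compact convex set with interior points in the Euclidean space $\EE^d$, $d\ge 2$. A point $p\in\KK$ is {\it X-rayed along} a line $\ell$ through the origin $o$ if $p+\ell$ meets $\inte\KK$. The least number of lines needed to X-ray all points of $\KK$ is the {\it X-ray number} $X(\KK)$. It lies between $d$ and the {\it illumination number} $I(\KK)$, the least size of a set of vectors such that each $p\in\bd\KK$ is {\it illuminated} by one of them, say by $u$, in the sense that $p+su\in\inte\KK$ for some $s>0$. In the other direction, $I(\KK)\le 2X(\KK)$.

In 1994, Bezdek and Zamfirescu \cite{bz} conjectured that $X(\KK)\le 3\cdot 2^{d-2}$ for every convex body $\KK\subset\EE^d$. This is the X-ray Conjecture, the counterpart for lines of the Illumination Conjecture $I(\KK)\le 2^d$ of Boltyanski and Hadwiger. It is true in the plane, and so far it has been open for every $d\ge3$. Bezdek and Kiss \cite{bk} proved it for almost smooth bodies, and for bodies of constant width when $d\le 6$. The remaining dimensions for constant width were settled by Bondarenko, Prymak and Radchenko \cite{bpr}. In $\EE^3$ it is also known for centrally symmetric bodies, by the work of Lassak \cite{l}, and for bodies with a plane of symmetry, by the work of Trelford; see the survey \cite{bkh}. For arbitrary bodies of $\EE^3$, the available estimates have come from illumination. Papadoperakis \cite{pa} and Prymak \cite{pr} obtained $I(\KK)\le16$ and $I(\KK)\le14$, and very recently Aiger, Har-Peled and \v{Z}u\v{z}i\'c \cite{ahz} proved $I(\KK)\le 8$. They use two opposite directions together with six more that illuminate a shadow boundary, so their proof also gives $X(\KK)\le 7$.

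The purpose of this paper is to prove the X-ray Conjecture for all convex bodies of $\EE^3$, that is, the sharp inequality $X(\KK)\le 6$ (Theorem~\ref{main}). The proof is elementary and does not use the results just listed. We slice $\KK$ by horizontal planes and remove from the top and from the bottom the largest caps that can be illuminated by one direction each. The main step, Theorem~\ref{three}, says that the corners of the remaining sections, even when taken at different heights, obey the same restriction as the corners of a single convex disc. It follows that four horizontal lines X-ray everything between the two caps. In the last section we recall why six lines may be necessary and point out what remains open.

\section{The middle zone of a three-dimensional convex body}

Let $\KK\subset\EE^3$ be a convex body. A {\it vertex} of $\KK$ is a boundary point whose cone of outer normal vectors is $3$-dimensional. We use freely the standard facts on normal cones and support functions collected in \cite{sch}.

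\begin{definition}
A plane $H$ through $o$ is called generic for $\KK$ if each of the two supporting planes parallel to $H$ meets $\KK$ in one point, and no plane parallel to $H$ contains two vertices of $\KK$.
\end{definition}

Almost every plane is generic. Indeed, the support function of $\KK$ is differentiable almost everywhere, and there are only countably many vertices, since their normal cones have disjoint non-empty interiors. Fix a generic plane $H$ and choose affine coordinates $(x,t)\in\EE^2\times{\mathbb R}$ in which $H=\{t=0\}$ and the {\it height} $t$ ranges over $[0,1]$ on $\KK$. Put
$$K_t=\{x:(x,t)\in\KK\},\qquad h_t(\theta)=\max_{x\in K_t}\theta\cdot x\quad(\theta\in\EE^2).$$
For $0<t<1$ the set $K_t$ has interior points, and $(x,t)\in\inte\KK$ if and only if $x\in\inte K_t$.

For fixed $\theta$ the function $t\mapsto h_t(\theta)$ is concave. Its left and right derivatives are denoted by $\partial^-h_t(\theta)$ and $\partial^+h_t(\theta)$. An affine function $L:{\mathbb R}\to{\mathbb R}$ is a {\it support of $\theta$ at $t$} if $L(\tau)\ge h_\tau(\theta)$ for all $\tau\in[0,1]$, with equality for $\tau=t$. For $0<t<1$ the slopes of these supports fill the interval $[\partial^+h_t(\theta),\partial^-h_t(\theta)]$, and they can only decrease as $t$ increases. Note that $(\theta,-s)$ is an outer normal vector of $\KK$ at $(x,t)$ if and only if $\tau\mapsto\theta\cdot x+s(\tau-t)$ is a support of $\theta$ at $t$. Recall also that a vector illuminates a boundary point if and only if its inner product with every non-zero outer normal vector there is negative. The points illuminated by a given vector form an open subset of $\bd\KK$.

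\begin{lemma}\label{caps}
There are numbers $0<a\le b<1$ with the following properties.

{\rm (i)} For each $\delta>0$, one vector illuminates all boundary points of height at least $b+\delta$, and one vector illuminates all those of height at most $a-\delta$.

{\rm (ii)} There are non-empty finite families $(\theta_j)$ and $(\eta_j)$ of non-zero vectors of $\EE^2$ such that
$$\sum_j\theta_j=o,\quad \sum_j\partial^-h_b(\theta_j)\ge0,\qquad
\sum_j\eta_j=o,\quad \sum_j\partial^+h_a(\eta_j)\le0.$$
\end{lemma}

\proof
Let $U$ be the set of those $t\in(0,1)$ for which some vector $(u,-1)$ illuminates all boundary points of height $t$. This means that $u\cdot\theta+s<0$ whenever $\theta\ne o$ and $s$ is the slope of a support of $\theta$ at $t$. As slopes decrease with height, the same vector illuminates all higher boundary points. By compactness $U$ is open, and it contains all $t$ close to $1$ because $K_1$ is a single point. Hence $U=(b,1)$ with $0\le b<1$. In the same way, vectors $(u',1)$ define an interval $(0,a)$ with $0<a\le1$, and (i) holds. If some $t$ belonged to both intervals, then adding $u\cdot\theta+s<0$ and $u'\cdot\theta-s<0$ would give $(u+u')\cdot\theta<0$ for all $\theta\ne o$, which is absurd. So $a\le b$.

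Let $M$ be the compact set of unit outer normal vectors of $\KK$ at boundary points of height $b$. Since $b\notin U$, no vector has negative inner product with all elements of $M\cup\{(o,1)\}$. Therefore the convex hull of this set contains the origin. We get a non-empty family of outer normal vectors $(\theta_j,-s_j)$ at height $b$ with $\theta_j\ne o$, $\sum\theta_j=o$ and $\sum s_j\ge0$. As $s_j\le\partial^-h_b(\theta_j)$, this is the first half of (ii). The second half follows by the reflection $t\mapsto1-t$.
\kkk

We call the set of boundary points with height in $[a,b]$ the {\it middle zone} of $\KK$. For a point $p=(x,t)$ of the middle zone let
\begin{eqnarray*}
C(p)&=&\{w\in\EE^2: x+sw\in\inte K_t\ \mbox{for some}\ s>0\},\\
N(p)&=&\{\theta\in\EE^2:\theta\cdot x=h_t(\theta)\}.
\end{eqnarray*}
The convex cones $\cl C(p)$ and $N(p)$ are polar to each other. Let $\PP$ be the projective line formed by the lines of $H$ through $o$, and let $A(p)\subset\PP$ consist of the lines that meet $C(p)$. Then $A(p)$ is a non-empty open arc, and $p$ is X-rayed along $\ell\in\PP$ if and only if $\ell\in A(p)$.

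\begin{definition}
A point of the middle zone is called admissible unless it is a vertex of $\KK$ of height $a$ or $b$.
\end{definition}

The arcs belonging to the three vertices of a triangle are disjoint and leave out just three points of $\PP$. The next theorem shows that admissible points can do no better.

\begin{theorem}\label{three}
Suppose that $a<b$. If $p_1,p_2,p_3$ are admissible points and the arcs $A(p_1),A(p_2),A(p_3)$ are pairwise disjoint, then the closures of these arcs cover $\PP$.
\end{theorem}

\proof
Assume that the closures do not cover $\PP$. Write $p_i=(x_i,t_i)$, and let $A_i$, $C_i$, $N_i$ stand for $A(p_i)$, $C(p_i)$, $N(p_i)$. We shall compare triangles circumscribed about $K_a$ and $K_b$. Everything below is symmetric under the reflection $t\mapsto 1-t$, which interchanges the roles of $a$ and $b$.

Call a support of $\theta$ at $t\in[a,b]$ {\it proper} if $a<t<b$, or if $t=a$ and its slope is $\partial^+h_a(\theta)$, or if $t=b$ and its slope is $\partial^-h_b(\theta)$.

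\begin{lemma}\label{order}
Let $L$ and $L'$ be proper supports of the same vector $\theta$ at $t$ and $t'$, where $t<t'$. Then either $L=L'$, or $L(a)<L'(a)$ and $L(b)>L'(b)$.
\end{lemma}

\proof
The affine function $L-L'$ is non-positive at $t$ and non-negative at $t'$. If it is not identically zero, then it is strictly increasing, so $L(b)\ge L'(b)$. Equality would force $t'=b$. Then $L$ would be a support of $\theta$ at $b$ with slope larger than the slope $\partial^-h_b(\theta)$ of $L'$, which is impossible. The argument at $a$ is the same.
\kkk

Evaluate each of the two extreme proper supports at the opposite end of $[a,b]$, that is, put
$$F_b(\theta)=h_a(\theta)+(b-a)\,\partial^+h_a(\theta),\qquad
F_a(\theta)=h_b(\theta)-(b-a)\,\partial^-h_b(\theta).$$
By concavity and Lemma~\ref{order}, every proper support $L$ of $\theta$ satisfies
\begin{equation}\label{F1}
h_b(\theta)\le L(b)\le F_b(\theta),\qquad h_a(\theta)\le L(a)\le F_a(\theta).
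\end{equation}
If $L(a)>h_a(\theta)$, then $L$ is not the proper support at $a$, so Lemma~\ref{order} gives more:
\begin{equation}\label{F2}
L(a)>h_a(\theta)\quad\Longrightarrow\quad L(b)<F_b(\theta).
\end{equation}

The complement of $A_i$ has interior points, so $N_i$ is a $2$-dimensional pointed cone. Choose supports at $t_i$ of its two generators. They determine an affine map $g_i:{\mathbb R}\to\EE^2$ with $g_i(t_i)=x_i$ such that, for every $\theta\in N_i$, the function $\theta\cdot g_i$ is a support of $\theta$ at $t_i$. In particular,
\begin{equation}\label{wedge}
K_\tau\subset g_i(\tau)+\cl C_i\qquad(0\le\tau\le1).
\end{equation}
These supports are proper. Indeed, if $t_i\in\{a,b\}$, then $p_i$ is not a vertex. The normal cone of $\KK$ at $p_i$ then has dimension at most two and projects onto $N_i$. So the projection is injective, and each $\theta\in N_i$ has only one support at $t_i$.

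\begin{lemma}\label{strict}
Let $i\ne j$, and let $\theta\in N_i\cap N_j$ be an interior point of at least one of these two cones. Then $t_i\ne t_j$, and if $t_i<t_j$, then
$$\theta\cdot g_i(a)<\theta\cdot g_j(a),\qquad \theta\cdot g_i(b)>\theta\cdot g_j(b).$$
\end{lemma}

\proof
By Lemma~\ref{order} it is enough to show that $t_i\ne t_j$ and that the functions $\theta\cdot g_i$ and $\theta\cdot g_j$ are different. This claim is symmetric in $i$ and $j$, so we may assume $\theta\in\inte N_j$. If it fails, then $\theta\cdot x_i=\theta\cdot g_j(t_i)$. Since $\theta$ has negative inner product with all non-zero vectors of $\cl C_j$, the inclusion (\ref{wedge}) gives $x_i=g_j(t_i)$ and $K_{t_i}\subset x_i+\cl C_j$. Thus $A_i\subset A_j$, a contradiction.
\kkk

Next, choose one line in each of the three components of $\PP\setminus(A_1\cup A_2\cup A_3)$, in such a way that at least one chosen line is outside the closures of all three arcs. Write these lines as $f_1^\perp,f_2^\perp,f_3^\perp$, where
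$$f_1+f_2+f_3=o$$
and $A_i$ lies between $f_j^\perp$ and $f_k^\perp$ whenever $\{i,j,k\}=\{1,2,3\}$. Let $\Gamma_i=\pos(f_j,f_k)$ be the cone generated by $f_j$ and $f_k$. The three cones $\Gamma_i$ cover $\EE^2$. The product $(f_j\cdot w)(f_k\cdot w)$ is negative on $f_i^\perp\setminus\{o\}$, hence it is positive on $C_i$. Therefore there is a sign $\sigma_i$ with
$$\sigma_i\Gamma_i\subset N_i.$$

For a sign $\sigma$, a {\it $\sigma$-triangle} is a set $T=\{y:\sigma f_k\cdot y\le c_k,\ k=1,2,3\}$ whose {\it size} $c_1+c_2+c_3$ is positive. Let $v_i$ be the vertex of $T$ at which the two inequalities with $k\ne i$ are equalities. The support function of $T$ is given by $h_T(\theta)=\theta\cdot v_i$ for $\theta\in\sigma\Gamma_i$. Any two $\sigma$-triangles are positive homothets, in the ratio of their sizes. The one circumscribed about $K_t$ has size
$$S^\sigma(t)=h_t(\sigma f_1)+h_t(\sigma f_2)+h_t(\sigma f_3).$$

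\begin{lemma}\label{test}
If a $\sigma$-triangle $T$ satisfies $h_T\le F_b$ on $\EE^2$, then its size is at most $S^\sigma(a)$. If in addition $h_T<F_b$ outside $\Gamma_3$, then its size is less than $S^\sigma(a)$. The same holds with $a$ and $b$ interchanged.
\end{lemma}

\proof
Take the vectors $\eta_j$ from Lemma~\ref{caps}. Their sum is $o$, so $\sum h_T(\eta_j)$ is unchanged by translations of $T$. Hence it equals $\kappa$ times the size of $T$, with the same $\kappa>0$ for all $\sigma$-triangles. By Lemma~\ref{caps}(ii),
$$\sum_jh_T(\eta_j)\le\sum_jF_b(\eta_j)\le\sum_jh_a(\eta_j)\le\kappa S^\sigma(a).$$
The vectors $\eta_j$ cannot all lie in the pointed cone $\Gamma_3$, which gives the second statement. For the last one use the vectors $\theta_j$.
\kkk

We say that $y$ {\it dominates} $v$ on a cone if $\theta\cdot v\le\theta\cdot y$ for all $\theta$ in the cone. It suffices to check this for the generators. By (\ref{F1}), the inequality $\theta\cdot y\le F_b(\theta)$ holds for all $\theta$ if $y\in K_b$, and for all $\theta\in N_i$ if $y=g_i(b)$. So, to prove $h_T\le F_b$, it is enough to dominate each vertex of $T$, on its normal cone, by such points. The same applies at the height $a$.

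Replacing each $f_k$ by $-f_k$ and relabelling if necessary, we may assume that $\sigma_1=\sigma_2=+$.

\medskip
{\it First, suppose that $\sigma_3=+$.} Relabel so that $f_3^\perp$ is outside the closures of the arcs. Then $f_3$ is an interior point of $N_1$ and of $N_2$. By Lemma~\ref{strict} we may assume $t_1<t_2$, and then
\begin{equation}\label{gap}
f_3\cdot g_1(b)>f_3\cdot g_2(b)\ge h_b(f_3),\qquad
f_3\cdot g_2(a)>f_3\cdot g_1(a)\ge h_a(f_3).
\end{equation}
The $i$th vertex of the $+$-triangle circumscribed about $K_a$ is dominated by $g_i(a)$ on $\Gamma_i$. So Lemma~\ref{test} gives $S^+(a)\le S^+(b)$.

Let $T$ be the $+$-triangle circumscribed about $K_b$. In the same way $g_i(b)$ dominates its vertex $v_i$ on $\Gamma_i$, so $h_T\le F_b$. If $\theta\notin\Gamma_3$, then $\theta=\alpha f_k+\beta f_3$ with $k\in\{1,2\}$, $\alpha\ge0$ and $\beta>0$. For $k=2$, the first part of (\ref{gap}) yields $h_T(\theta)<\theta\cdot g_1(b)\le F_b(\theta)$. For $k=1$, the second part yields
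$$\theta\cdot g_2(a)>\alpha h_a(f_1)+\beta h_a(f_3)\ge h_a(\theta),$$
so that $h_T(\theta)\le\theta\cdot g_2(b)<F_b(\theta)$ by (\ref{F2}). Now Lemma~\ref{test} gives $S^+(b)<S^+(a)$, a contradiction.

\medskip
From now on $\sigma_3=-$, so $\pos(-f_1,-f_2)\subset N_3$. Hence
$$-f_1\in N_3\cap\inte N_1,\qquad -f_2\in N_3\cap\inte N_2,\qquad f_3\in N_1\cap N_2\cap\inte N_3,$$
and Lemma~\ref{strict} applies to these three vectors. In particular $t_3$ differs from $t_1$ and $t_2$. Up to the reflection $t\mapsto1-t$, two possibilities remain.

\medskip
{\it Second, suppose that $t_1<t_3$ and $t_2<t_3$.} Put $D=\min\{f_3\cdot g_1(b),\,f_3\cdot g_2(b)\}$. By Lemma~\ref{strict},
$$D>f_3\cdot g_3(b)=(-f_1-f_2)\cdot g_3(b)\ge h_b(-f_1)+h_b(-f_2).$$
Choose $z\in K_b$ with $-f_3\cdot z=h_b(-f_3)$, and let
$$T=\{y: f_1\cdot y\le f_1\cdot z,\ \ f_2\cdot y\le f_2\cdot z,\ \ f_3\cdot y\le D\}.$$
This is a $+$-triangle of size $h_b(-f_3)+D>S^-(b)$. Its vertex $v_3$ is the point $z\in K_b$, and for $i=1,2$ the point $g_i(b)$ dominates $v_i$ on $\Gamma_i$. Thus $h_T\le F_b$, and Lemma~\ref{test} gives $S^-(b)<S^+(a)$.

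On the other hand, let $T'$ be the $-$-triangle defined by
\begin{eqnarray*}
-f_1\cdot y&\le& h_a(f_2)+h_a(f_3),\\
-f_2\cdot y&\le& h_a(f_1)+h_a(f_3),\\
-f_3\cdot y&\le& -h_a(f_3).
\end{eqnarray*}
Its size is $S^+(a)$. Denote its vertices by $w_1,w_2,w_3$. By Lemma~\ref{strict},
$$-f_1\cdot w_3=h_a(f_2)+h_a(f_3)\le -f_1\cdot g_1(a)<-f_1\cdot g_3(a),$$
and likewise $-f_2\cdot w_3<-f_2\cdot g_3(a)$. So $g_3(a)$ dominates $w_3$ on $-\Gamma_3$. The vertex $w_2$ satisfies $f_2\cdot w_2=h_a(f_2)$ and $f_3\cdot w_2=h_a(f_3)$, and its normal cone is
$$-\Gamma_2=\pos(-f_1,f_2)\cup\pos(f_2,-f_3).$$
The first of these two cones lies in $\Gamma_1$, where $g_1(a)$ dominates $w_2$. On the second, $w_2$ is dominated by any $y\in K_a$ with $f_2\cdot y=h_a(f_2)$, because $-f_3\cdot y\ge-h_a(f_3)$. The vertex $w_1$ is treated by interchanging the indices $1$ and $2$. Thus $h_{T'}\le F_a$, and Lemma~\ref{test} gives $S^+(a)\le S^-(b)$, a contradiction.

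\medskip
{\it Finally, suppose that $t_2<t_3<t_1$.} Put $c=h_b(f_2)+h_b(f_3)+h_b(-f_2)$. Lemma~\ref{strict} gives
\begin{equation}\label{c1}
-f_1\cdot g_3(b)>-f_1\cdot g_1(b)\ge h_b(f_2)+h_b(f_3).
\end{equation}
Adding $-f_2\cdot g_3(b)\ge h_b(-f_2)$ and using Lemma~\ref{strict} once more, we get
\begin{equation}\label{c2}
f_3\cdot g_2(b)>f_3\cdot g_3(b)>c.
\end{equation}
Consider the $+$-triangle
$$T=\{y: f_1\cdot y\le h_b(f_1),\ \ f_2\cdot y\le-h_b(-f_2),\ \ f_3\cdot y\le c\},$$
which has size $S^+(b)$. On $\Gamma_3$, its vertex $v_3$ is dominated by any $y\in K_b$ with $f_1\cdot y=h_b(f_1)$. On $\Gamma_2$, the vertex $v_2$ is dominated by $g_2(b)$, and by (\ref{c2}) the domination is strict outside $\Gamma_3$. The vertex $v_1$ satisfies
$$f_2\cdot v_1=-h_b(-f_2),\qquad -f_1\cdot v_1=h_b(f_2)+h_b(f_3),\qquad f_3\cdot v_1=c,$$
and its normal cone is
$$\Gamma_1=\pos(-f_1,f_3)\cup\pos(f_2,-f_1).$$
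The first of these two cones lies in $N_3$. By (\ref{c1}) and (\ref{c2}), $g_3(b)$ dominates $v_1$ strictly at all its non-zero points. The second lies in $N_1$, and on it $g_1(b)$ dominates $v_1$, by (\ref{c1}) and because
$$-h_b(-f_2)<h_b(f_2)\le f_2\cdot g_1(b).$$
This domination is strict off the ray of $-f_1$, and that ray belongs to the first cone. Altogether $h_T\le F_b$, with strict inequality outside $\Gamma_3$. By Lemma~\ref{test}, $S^+(b)<S^+(a)$.

The assumption $t_2<t_3<t_1$ is preserved if we apply the reflection $t\mapsto1-t$ and interchange the indices $1$ and $2$. So the same argument gives $S^+(a)<S^+(b)$. This contradiction completes the proof of Theorem~\ref{three}.
\kkk

\section{The X-ray number of three-dimensional convex bodies}

We can now prove the X-ray Conjecture for $d=3$ in the following more precise form.

\begin{theorem}\label{main}
If $\KK$ is a convex body in $\EE^3$, then
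$$X(\KK)\le 6.$$
Moreover, if $H$ is any plane that is generic for $\KK$, then $\KK$ can be X-rayed along at most four lines lying in $H$ and two further lines.
\end{theorem}

\proof
We keep the notation of the previous section. It is enough to X-ray the middle zone along at most four lines of $\PP$. Indeed, the boundary points missed by these lines form a compact set, so for some $\delta>0$ their heights are at most $a-\delta$ or at least $b+\delta$. By Lemma~\ref{caps}(i), two more lines X-ray all of them.

If $a=b$, take a line of $\PP$ that is parallel to no segment of $\bd K_a$. It X-rays all but two points of the middle zone, and each of these needs just one more line. So let $a<b$.

Since $H$ is generic, $\KK$ has at most one vertex of height $a$ and at most one of height $b$. Let $J_a$ and $J_b$ be their arcs, and put $J_a=\PP$ or $J_b=\PP$ if the corresponding vertex does not exist. Call a pair of distinct lines $\ell_1\in J_a$, $\ell_2\in J_b$ {\it bad} if there are three admissible points whose arcs are pairwise disjoint and contain neither $\ell_1$ nor $\ell_2$.

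First, we show that some pair is not bad. Let $\ell_1,\ell_2$ be a bad pair, with arcs $A_1,A_2,A_3$. By Theorem~\ref{three} these arcs leave out exactly three points of $\PP$, two of which are $\ell_1$ and $\ell_2$. So one of the arcs, say $A_1$, has the endpoints $\ell_1$ and $\ell_2$. Move both endpoints slightly into $A_1$. We obtain lines $\ell_1'\in J_a$ and $\ell_2'\in J_b$ that bound an open arc $G$ with $\cl G\subset A_1$. Suppose that this pair is bad as well. The closures of its three arcs cover $\PP$, so one of these arcs, say $A'$, lies in $G$. But then $A',A_2,A_3$ are pairwise disjoint and their closures miss $A_1\setminus\cl G$, contrary to Theorem~\ref{three}.

Second, fix a pair $\ell_1,\ell_2$ that is not bad. Let $Z$ be the set of points of the middle zone that are X-rayed along neither of these lines; we may assume $Z\ne\emptyset$. The set $Z$ is compact, all its points are admissible, and no three of them have pairwise disjoint arcs. Identify $\PP\setminus\{\ell_1\}$ with the interval $(0,\pi)$ by measuring angles from $\ell_1$, and write
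$$A(p)=(\lambda(p),\rho(p)),\qquad 0\le\lambda(p)<\rho(p)\le\pi\qquad(p\in Z).$$
For each $\ell$ the set $\{p\in Z:\ell\in A(p)\}$ is open in $Z$. Hence $\lambda$ is upper semicontinuous and $\rho$ is lower semicontinuous, and there are points $q,r\in Z$ with
$$\rho(q)=\alpha:=\min_Z\rho>0,\qquad \lambda(r)=\beta:=\max_Z\lambda<\pi.$$

Finally, we claim that for some small $\varepsilon>0$ the two lines $\alpha-\varepsilon$ and $\beta+\varepsilon$ X-ray all of $Z$. Otherwise there are numbers $\varepsilon_n\to0^+$ and points $p_n\in Z$ such that $A(p_n)$ contains neither $\alpha-\varepsilon_n$ nor $\beta+\varepsilon_n$. Since $\rho(p_n)\ge\alpha$ and $\lambda(p_n)\le\beta$, it follows that
$$\lambda(p_n)\ge\alpha-\varepsilon_n,\qquad\rho(p_n)\le\beta+\varepsilon_n.$$
By semicontinuity, an accumulation point $p\in Z$ of the sequence $(p_n)$ satisfies $\alpha\le\lambda(p)<\rho(p)\le\beta$. Then $A(q)$, $A(p)$ and $A(r)$ are pairwise disjoint, a contradiction. Thus four lines of $\PP$ X-ray the middle zone, and Theorem~\ref{main} is proved.
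\kkk

Bezdek and Kiss \cite{bk} formulated the conjecture also in terms of illumination by pairs of opposite directions. In that language we have the following statement, whose second part holds because each of the two caps needs only one direction.

\begin{cor}
Every convex body of $\EE^3$ can be illuminated by six pairs of opposite directions. It can also be illuminated by four such pairs lying in a prescribed generic plane, together with two further directions.
\end{cor}

Theorem~\ref{main} has consequences in higher dimensions as well. For example, the next corollary applies to all cylinders of $\EE^4$, and in every dimension it applies when $\LL$ is a parallelotope.

\begin{cor}
Let $d\ge4$, let $\KK\subset\EE^3$ be any convex body, and let $\LL\subset\EE^{d-3}$ be a centrally symmetric convex body with $I(\LL)\le2^{d-3}$. Then $X(\KK\times\LL)\le3\cdot2^{d-2}$.
\end{cor}

\proof
Assume $\LL=-\LL$. Let $u_1,\dots,u_6$ span lines that X-ray $\KK$, and let the vectors $w_j$ illuminate $\LL$. Then the vectors $-w_j$ illuminate $\LL$ too. Given $(p,q)\in\KK\times\LL$, choose $i$ and a sign $\sigma$ such that a small step from $p$ along $\sigma u_i$ ends in $\inte\KK$. Then choose $j$ such that a small step from $q$ along $\sigma w_j$ ends in $\inte\LL$. The line spanned by $(u_i,w_j)$ X-rays $(p,q)$, and there are at most $6\cdot2^{d-3}$ such lines.
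\kkk

We also mention an application to approximation theory. Dai and Prymak \cite{dp} proved that if a finite set of directions X-rays a convex body, then the directional Whitney inequality along these directions holds on the body, for every order and in every $L^p$ with $0<p\le\infty$. By Theorem~\ref{main}, six directions always suffice for this in $\EE^3$.

\section{Convex bodies with the largest X-ray number}

The bound of Theorem~\ref{main} is attained by the known example from \cite{bz,bk}. We include the short verification.

\begin{proposition}
The X-ray number of a triangular prism is $6$. Hence $6$ is the largest X-ray number of a convex body in $\EE^3$.
\end{proposition}

\proof
Any two vertices $p$ and $q$ of the prism lie on a common face, so they have a common outer normal vector $m\ne o$. They also lie on opposite parallel supporting planes, with outer normal vectors $n$ at $p$ and $-n$ at $q$. Suppose that one line X-rays both points, and let $u$ span this line, with $u\cdot m<0$. Then $u$ illuminates both $p$ and $q$, so $u\cdot n<0$ and $-u\cdot n<0$, which is impossible. Hence the six vertices need six lines.
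\kkk

The proof of Theorem~\ref{main} works with one plane $H$ at a time, and it does not identify the extremal bodies. This leaves the following question.

\begin{problem}
Are the triangular prisms the only convex bodies of $\EE^3$ with X-ray number $6$?
\end{problem}

The corresponding question for illumination, whether only parallelepipeds need eight directions, is also open; see Wu \cite{wu} for a partial result. For $d\ge4$ the X-ray Conjecture remains open in general. Lemma~\ref{caps} holds in every dimension, but our proof of Theorem~\ref{three} depends on the sections being planar.

\end{document}
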